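\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\cA{{\mathcal A}}
\def\cB{{\mathcal B}}
\def\cD{{\mathcal D}}
\def\cE{{\mathcal E}}
\def\cG{{\mathcal G}}
\def\cH{{\mathcal H}}
\def\cI{{\mathcal I}}
\def\cM{{\mathcal M}}
\def\cN{{\mathcal N}}
\def\cS{{\mathcal S}}
\def\cT{{\mathcal T}}
\def\ONE{{\mathbf 1}}
\def\eps{\varepsilon}
\def\ha{{\widehat a}}
\def\hb{{\widehat b}}
\def\supp{\operatorname{supp}}

\begin{document}

\title[Orthonormal needlet bases induced by Hermite expansions]
{Orthonormal needlet bases for spaces of distributions induced by Hermite expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{42B35, 42C15, 42C40}
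\keywords{Hermite functions, needlets, orthonormal bases, Triebel-Lizorkin spaces, Besov spaces}

\begin{abstract}
An orthonormal basis of $L^2(\R^d)$ is constructed in which each element (needlet)
is a combination of Hermite functions with degrees in an interval $[n,(1+\eps)n]$
and decays like $\exp\{-\omega(\sqrt n\,|x-\xi|)\}$ away from a point $\xi$.
Here $\omega$ is any nondecreasing function with $\int_1^\infty\omega(t)t^{-2}dt<\infty$.
The localization is shown to be best possible both in space and in degree.
It is proved that the coefficient map is an isomorphism of every (weighted)
Hermite-Triebel-Lizorkin and Hermite-Besov space onto the corresponding sequence space.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to replace the Hermite needlet frames of Petrushev and Xu \cite{PX}
by an orthonormal basis with optimal localization.
In the classical theory this is the step from the $\varphi$-transform of
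Frazier and Jawerth \cite{FJ} to Meyer's wavelets \cite{Me}.

Let $W_n$ be the span of the Hermite functions of degree $n$ on $\R^d$, and write
$$
V[a,b]:=\bigoplus_{a\le n\le b}W_n,\qquad V_b:=V[0,b].
$$
The main theorems of \cite{PX} provide dual frames $\{\varphi_\xi\}$, $\{\psi_\xi\}$
whose $j$th level elements belong to $V_{4^j}$ and decay rapidly on the scale $2^{-j}$.
The analysis operator $S_\varphi$ and the synthesis operator $T_\psi$ act boundedly between the
Hermite-Triebel-Lizorkin or Hermite-Besov spaces and suitable sequence spaces,
and $T_\psi\circ S_\varphi={\rm Id}$.
This work was preceded by that of Epperson \cite{Ep} and Dziuba\'nski \cite{Dz}.
Later, Ivanov, Petrushev and Xu \cite{IPX} obtained frames with decay
$\exp\{-ct/\ln^{1+\eps}(e+t)\}$ and with iterated logarithm refinements of this rate.
Bui, Li and Ly \cite{BLL} treated weighted spaces, and Ly and Naibo \cite{LN} developed
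molecular decompositions.
All these frames are redundant. Already the needlets of a single level are linearly dependent,
so $T_\psi$ is not injective and $S_\varphi$ is not onto.
Wavelet type bases made of orthogonal polynomials were studied in \cite{FP}, but we know of
no earlier basis of needlets for the Hermite spaces, even when $d=1$.

Our basis is indexed by dyadic cubes. Let $\cD_j$ be the set of dyadic cubes of side $2^{-j}$
contained in $[-2^j,2^j)^d$, and let $\cD:=\cup_{j\ge0}\cD_j$.
Fix $\eps>0$ and a nondecreasing function $\omega\ge0$ on $[0,\infty)$ such that
\begin{equation}\label{log-int}
\int_1^\infty\frac{\omega(t)}{t^2}\,dt<\infty .
\end{equation}
We construct a real orthonormal basis $\{\psi_Q\}_{Q\in\cD}$ of $L^2(\R^d)$ such that, for $Q\in\cD_j$,
$$
\psi_Q\in V[n_Q,(1+\eps)n_Q],\quad n_Q+1\sim4^j,\quad
|\psi_Q(x)|\le c\,2^{jd/2}e^{-\omega(2^j|x-x_Q|)}
$$
(Theorem~\ref{thm:basis}). No concavity or other regularity of $\omega$ is assumed.
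For square integrable majorants, condition \eqref{log-int} is also necessary, and $\eps$ cannot be
replaced by a quantity tending to zero. Both restrictions apply to frames as well
(Theorem~\ref{thm:sharp}).
For the necessity of \eqref{log-int} in the trigonometric case see \cite[\S2]{IPX}.

Our main results on function spaces state that $f\mapsto\{\langle f,\psi_Q\rangle\}$ maps each
Hermite-Triebel-Lizorkin and Hermite-Besov space isomorphically \emph{onto} its sequence space
(Theorems~\ref{thm:F} and~\ref{thm:B}).
A single basis serves all $\alpha\in\R$ and $0<p,q\le\infty$, including the F-spaces with $p=\infty$.
For $p<\infty$ it also serves all weights in the class of \cite{BHS}.
As a consequence we identify these spaces up to isomorphism.
We also obtain an orthonormal Schauder basis of $L^1$ and $C_0$ whose degrees exceed the least
possible ones by at most the factor $1+\eps$. This is a Hermite counterpart of the bases
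in \cite{LS,KPS}.

The difficulty is that the orthogonal projector onto $V_n$ is poorly localized, while its
smoothed versions are not projectors. For $d=1$ we find a well localized projector whose range lies
between $V_{n-1}$ and $V_{(1+\eps)n}$. It is obtained by filling a disc in the phase plane with
truncated bands of Meyer type and then making a very small correction.

The paper is arranged as follows. Section~\ref{sec:prelim} collects the tools.
The basis is constructed in \S\ref{sec:basis}.
The F-spaces are treated in \S\ref{sec:F} and the B-spaces in \S\ref{sec:B}.
The longer proofs are given in \S\ref{sec:proofs}.

Notation: cubes have sides parallel to the axes, and $x_R$, $\ell(R)$, $|R|$ are the center, side and
measure of a cube $R$. We write $\ONE_R$ for its indicator, $\|\cdot\|$ for the operator norm on $L^2$,
and $\widehat f(\xi)=\int f(x)e^{-ix\xi}dx$.
A \emph{projector} is an orthogonal projector that commutes with complex conjugation.
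The constants $c,c',\dots$ may change from line to line, and $A\sim B$ means $cA\le B\le c'A$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Hermite functions and localized kernels}

Let $h_n$ be the $L^2(\R)$-normalized Hermite functions, and let
$\cH_\nu(x):=h_{\nu_1}(x_1)\cdots h_{\nu_d}(x_d)$.
The operator $D:=-\Delta+|x|^2$ equals $2n+d$ on $W_n$.
If $g\in V_n$, then $\partial_ig\in V_{n+1}$ and $\|\partial_ig\|_2^2+\|x_ig\|_2^2\le(2n+1)\|g\|_2^2$.
Hence
\begin{equation}\label{bernstein}
\|\partial^\gamma g\|_2\le(2n+2|\gamma|)^{|\gamma|/2}\|g\|_2,\qquad g\in V_n.
\end{equation}

We quote three estimates from \cite[\S2.1]{PX}.
Denote by $\cH_n(x,y)$ and $K_n(x,y)$ the kernels of the projectors onto $W_n$ and $V_n$.
First,
\begin{equation}\label{Kn}
K_n(x,x)\le cn^{d/2},\qquad x\in\R^d,\ n\ge1 .
\end{equation}
Second, for $d=1$ one has $K_n(x,x)\le ce^{-c'x^2}$ if $|x|\ge(4n+2)^{1/2}$.
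Thus, if $\Pi_t$ denotes the projector of $L^2(\R)$ onto ${\rm span}\,\{h_\nu:\nu<t\}$, then
\begin{equation}\label{tail}
\|\ONE_{\{|x|>s\}}\Pi_n\|\le ce^{-c's^2},\qquad s\ge(4n+2)^{1/2}.
\end{equation}
Third, let $\ha\in C^\infty[0,\infty)$ have compact support and either equal $1$ on $[0,1]$ or vanish
near $0$. Then $\Lambda_n:=\sum_\nu\ha(\nu/n)\cH_\nu(\cdot,\cdot)$ satisfies
\begin{equation}\label{kernel}
|\Lambda_n(x,y)|\le c_kn^{d/2}(1+n^{1/2}|x-y|)^{-k}\qquad\text{for all }k .
\end{equation}

\subsection{Majorants and cutoff functions}\label{sec:majorants}

Let $\omega\ge0$ be nondecreasing and obey \eqref{log-int}. Put
$$
\omega^*(t):=\sqrt t+\sum_{i\ge1}i\,\omega(it)\ONE_{[T_i,\infty)}(t),
$$
where $T_i\ge i$ is so large that $\int_{T_i}^\infty i\,\omega(it)t^{-2}dt\le2^{-i}$.
Then $\omega^*$ is nondecreasing and obeys \eqref{log-int}; in particular $\omega^*(t)=o(t)$.
Let $\cE$ be the set of functions
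$$
E(t)=C\exp\{-b\,\omega^*(b|t|)\},\qquad C,b>0 .
$$
For every $b>0$ we have $b\,\omega^*(bt)\ge\omega(t)$ when $t$ is large. Therefore each $E\in\cE$ satisfies
\begin{equation}\label{E-omega}
E(t)\le ce^{-\omega(t)}\quad\text{and}\quad E(t)\le c_k(1+t)^{-k},\qquad t\ge0 .
\end{equation}
If $E_1,E_2\in\cE$ and $c>0$, then each of
$$
E_1+E_2,\ \ E_1^c,\ \ E_1(ct),\ \ E_1((t-c)_+),\ \ (1+t)^cE_1(t),\ \ e^{-ct},\ \
\int_t^\infty E_1,\ \ E_1*E_2
$$
is dominated on $[0,\infty)$ by a member of $\cE$. The same holds with sums in place of integrals.
From now on \emph{$E$ denotes a member of $\cE$ that may change at each occurrence}.
It never depends on the degree or the level under consideration.

Let $\cG$ be the set of Fourier transforms of functions dominated by some $E$.
Let $\cG_{\rm per}$ be the set of $2\pi$-periodic functions whose Fourier coefficients are dominated
by some $E$. Both are algebras, invariant under translation, reflection and conjugation, and
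$\cG\cdot\cG_{\rm per}\subset\cG$.

We recall the classical construction of cutoff functions in these classes.
Put $t_k:=\inf\{t:\omega^*(t)\ge k\}$. By \eqref{log-int}, $\sum_{k\ge k_0}1/t_k\to0$ as $k_0\to\infty$.
The convolution $\rho$ of the uniform probability densities on $[-e/t_k,e/t_k]$, $k\ge k_0$,
therefore has support as small as we wish, and
$$
|\widehat\rho(t)|\le\prod_{k\ge k_0}\min\{1,t_k/(e|t|)\}\le e^{k_0-\omega^*(|t|)} .
$$
Convolving indicators of intervals with $\rho$ gives arbitrarily fine cutoff functions and partitions
of unity in $\cG$ and, after periodization, in $\cG_{\rm per}$.

\begin{lem}\label{lem:scaling}
For $0<\eta\le1$ there is a real function $\phi$ on $\R$ with orthonormal integer translates such that
$|\phi(x)|\le E(x)$, $\widehat\phi=1$ on $[-\pi+\eta,\pi-\eta]$, and
$\supp\widehat\phi\subset[-\pi-\eta,\pi+\eta]$.
\end{lem}

For particular $\omega$ see \cite{DH,IPX}. There one takes the sine of a smooth step function.
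Our class $\cG$ need not be stable under such compositions, so in \S\ref{sec:proofs2} we argue differently.

\subsection{Weights and a maximal inequality}\label{sec:weights}

For a cube $R$ put $\Theta(R):=1+\ell(R)(1+|x_R|)$.
Following \cite{BHS}, we say that a weight $w$ belongs to $A_u^H$, $1<u<\infty$, if for some $\theta\ge0$
and all cubes $R$
\begin{equation}\label{Au}
\frac{w(R)}{|R|}\Big(\frac{\sigma(R)}{|R|}\Big)^{u-1}\le c\,\Theta(R)^\theta,
\qquad\sigma:=w^{-1/(u-1)} .
\end{equation}
These classes increase with $u$. Their union $A_\infty^H$ contains the Muckenhoupt weights and all
powers of $1+|x|$.
\emph{Throughout, $w\in A_\infty^H$ if $p<\infty$, and $w=1$ if $p=\infty$.}

Let $Q\in\cD_j$. H\"older's inequality gives $|Q|^u\le w(Q)\sigma(Q)^{u-1}$.
Combining this with \eqref{Au} for $R=[-2^j,2^j)^d$ we get
\begin{equation}\label{wQ}
w(Q)\ge c2^{-c'j} .
\end{equation}

For a sequence of functions $\{g_j\}_{j\ge0}$ and $0<p,q\le\infty$ we set
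\begin{align*}
\|\{g_j\}\|_{p,q}&:=\Big\|\Big(\sum_j|g_j|^q\Big)^{1/q}\Big\|_{L^p(w)},\qquad p<\infty,\\
\|\{g_j\}\|_{\infty,q}&:=\sup_R\Big(\frac1{|R|}\int_R\sum_{2^{-j}\le\ell(R)}|g_j|^q\Big)^{1/q},\qquad q<\infty,
\end{align*}
and $\|\{g_j\}\|_{\infty,\infty}:=\sup_j\|g_j\|_\infty$.
The supremum is over all dyadic cubes with $\ell(R)\le1$, as in \cite{FJ}.
These quasi-norms are monotone, and index shifts $\{g_j\}\mapsto\{g_{j\pm1}\}$ (with $g_{-1}:=0$) are
bounded in them. For $p=\infty$ this is seen by passing to the parent of $R$.

Given $r$ and $N$, define
$$
k_j(x,y):=\frac{2^{jd}}{(1+2^j|x-y|+2^{-j}|x|+2^{-j}|y|)^N},\quad
\cA_jg(x):=\Big(\int k_j(x,y)|g(y)|^rdy\Big)^{1/r}.
$$
Observe that
\begin{equation}\label{kj}
k_j(x,y)\sim2^{jd}(1+2^j|x-y|)^{-N}\quad\text{if }\min\{|x|,|y|\}\le c2^j .
\end{equation}

\begin{lem}\label{lem:max}
For $0<p,q\le\infty$ there exist $0<r\le1$ and $N>d$ such that
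$\|\{\cA_jg_j\}\|_{p,q}\le c\|\{g_j\}\|_{p,q}$.
\end{lem}

This variant of the Fefferman-Stein inequality is proved by standard means in \S\ref{sec:proofs2}.

\subsection{Distributions}

The topology of the Schwartz class $\cS$ is given by the norms $\|D^k\varphi\|_2$, $k\ge0$
(see \cite[\S2.5]{PX}). For $f\in\cS'$ we write $\langle f,\varphi\rangle:=f(\overline\varphi)$.
For a kernel $\Phi$ we write $\Phi*f(x):=\int\Phi(x,y)f(y)\,dy$, understood in the sense of distributions.

\section{Construction of orthonormal needlets}\label{sec:basis}

\begin{defn}\label{def:basis}
Let $0<\eps\le1$. A real orthonormal basis $\{\psi_Q\}_{Q\in\cD}$ of $L^2(\R^d)$ is called a
needlet basis of width $\eps$ if there are integers $n_Q\ge0$ such that, for $Q\in\cD_j$,
\begin{gather}
\psi_Q\in V[n_Q,(1+\eps)n_Q],\qquad n_Q+1\sim4^j,\label{spec}\\
|\psi_Q(x)|\le c_k2^{jd/2}(1+2^j|x-x_Q|)^{-k}\qquad\text{for all }k.\label{decay}
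\end{gather}
\end{defn}

\begin{thm}\label{thm:basis}
Let $d\ge1$ and $0<\eps\le1$, and let $\omega\ge0$ be a nondecreasing function obeying \eqref{log-int}.
Then there is a needlet basis of width $\eps$ such that, for every multi-index $\gamma$,
\begin{equation}\label{omega-decay}
|\partial^\gamma\psi_Q(x)|\le c_\gamma2^{j(|\gamma|+d/2)}e^{-\omega(2^j|x-x_Q|)},
\qquad Q\in\cD_j,\ x\in\R^d .
\end{equation}
\end{thm}

Neither kind of localization can be improved, even without orthogonality.

\begin{thm}\label{thm:sharp}
Let $\omega\ge0$ be nondecreasing with $e^{-\omega(|x|)}\in L^2(\R^d)$.
Suppose that $n_k\to\infty$, $g_k\in V[m_k,n_k]$, $\|g_k\|_2=1$, and that for some points $\xi_k$
$$
|g_k(x)|\le c\,n_k^{d/4}e^{-\omega(\sqrt{n_k}\,|x-\xi_k|)},\qquad x\in\R^d .
$$
Then \eqref{log-int} holds and $\limsup m_k/n_k<1$.
\end{thm}

The assumptions on $\omega$ are unaffected by replacing $\omega(t)$ with $\omega(ct)$. So for such $\omega$
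a needlet basis satisfying \eqref{omega-decay} exists if and only if \eqref{log-int} holds.
Theorem~\ref{thm:sharp} is proved in \S\ref{sec:proofs3}.

\subsection{Local projectors}

In this subsection $d=1$. Let $\chi_{<a}$ and $\chi_{>a}$ denote multiplication by the indicators of
$(-\infty,a)$ and $(a,\infty)$.

\begin{defn}
A self-adjoint operator $P$ on $L^2(\R)$ is called $\lambda$-local if
$$
\|\chi_{>a+t/\lambda}\,P\,\chi_{<a}\|\le E(t),\qquad a\in\R,\ t\ge0 .
$$
\end{defn}

As agreed in \S\ref{sec:majorants}, $E$ is uniform over the family of operators in question.
Locality is preserved by sums and differences, and by changing $\lambda$ by a bounded factor.
The following proposition is the heart of the construction.

\begin{prop}\label{prop:proj}
Let $0<\delta\le1$. For every integer $n\ge1$ there is a $\sqrt n$-local projector $P$ with
$\Pi_n\le P\le\Pi_{(1+\delta)n}$. The majorant $E$ depends only on $\delta$ and $\omega^*$.
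\end{prop}

We also need localized bases for the ranges of local projectors.

\begin{prop}\label{prop:wannier}
Let $\lambda\ge1$, and let $P\le\Pi_{c_0\lambda^2}$ be a $\lambda$-local projector.
Then the range of $P$ has a real orthonormal basis in which every element $g$ satisfies
$$
|g^{(r)}(x)|\le c_r\lambda^{r+1/2}E(\lambda(x-\xi)),\qquad r\ge0,
$$
for some point $\xi=\xi(g)$ with $|\xi|\le c\lambda$.
Here $c$, $c_r$ and $E$ depend only on $c_0$, on the majorant of $P$, and (in the case of $c_r$) on $r$.
\end{prop}

In mathematical physics such functions are called generalized Wannier functions.
For exponential decay they were obtained by Kivelson \cite{Ki} and by Nenciu and Nenciu \cite{NN},
who diagonalized $PxP$. For rapidly decaying projectors on lattices see also \cite{Bo}.
To preserve an arbitrary monotone rate of decay we use repeated bisection instead.
Both propositions are proved in \S\ref{sec:proofs3}.

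\subsection{The basis}

\begin{proof}[Proof of Theorem~\ref{thm:basis}]
Fix an integer $M\ge2d/\eps$ and put
$$
\cB:=\{k2^j:\ 0\le k\le2M,\ j\ge0\}.
$$
For $t\in\cB$ with $t\le2M$ let $P_t:=\Pi_t$. These finitely many projectors are $1$-local by \eqref{tail}.
For $t\in\cB$ with $t>2M$ let $P_t$ be the projector of Proposition~\ref{prop:proj} with $n=t$ and
$\delta=1/(2M)$.
Consecutive elements $t<t'$ of $\cB$ satisfy $t'\ge(1+\delta)t$, so $P_t\le\Pi_{t'}\le P_{t'}$.
Hence the $P_t$ increase to the identity, and
$$
\Delta_{j,k}:=P_{(k+1)2^j}-P_{k2^j},\qquad0\le k<2M,\ j\ge0,
$$
are $2^{j/2}$-local projectors. The range of $\Delta_{0,k}$ is spanned by $h_k$.
The range of $\Delta_{j,k}$ lies in the span of the $h_\nu$ with $k2^j\le\nu<(k+2)2^j$.

Let $\cN_0:=\{0,\dots,2M-1\}^d$, and let $\cN_j:=\cN_0\setminus\{0,\dots,M-1\}^d$ for $j\ge1$.
For $\mathbf k\in\cN_j$ put $\Delta_{j,\mathbf k}:=\Delta_{j,k_1}\otimes\dots\otimes\Delta_{j,k_d}$. Then
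$$
\sum_{\mathbf k\in\cN_0}\Delta_{0,\mathbf k}=P_{2M}^{\otimes d},\qquad
\sum_{\mathbf k\in\cN_j}\Delta_{j,\mathbf k}=P_{2^{j+1}M}^{\otimes d}-P_{2^jM}^{\otimes d},\quad j\ge1 .
$$
Thus the ranges of the $\Delta_{j,\mathbf k}$ form an orthogonal decomposition of $L^2(\R^d)$.
Put $n:=2^j(k_1+\dots+k_d)$, so that $n+1\sim2^j$.
The range of $\Delta_{j,\mathbf k}$ lies in $V[n,(1+\eps)n]$. This is clear for $j=0$, and for $j\ge1$
it follows from $2d\,2^j\le\eps M2^j\le\eps n$.

Apply Proposition~\ref{prop:wannier} to each $\Delta_{j,k}$ and form tensor products.
We obtain a real orthonormal basis $\{g_i\}_{i\in\cI}$ of $L^2(\R^d)$, integers $n_i$ with
$g_i\in V[n_i,(1+\eps)n_i]$, and points $\xi_i$ with the following property.
If $\cI_j:=\{i:4^j\le n_i+1<4^{j+1}\}$, then
\begin{equation}\label{gi}
|\xi_i|\le c2^j,\qquad
|\partial^\gamma g_i(x)|\le c_\gamma2^{j(|\gamma|+d/2)}E(2^j|x-\xi_i|),\qquad i\in\cI_j .
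\end{equation}
It remains to relabel this basis, using the next lemma (proved in \S\ref{sec:proofs3}).

\begin{lem}\label{lem:label}
There is a bijection $Q\mapsto i(Q)$ of $\cD$ onto $\cI$ such that, for $Q\in\cD_j$,
$n_{i(Q)}+1\sim4^j$ and $|\xi_{i(Q)}-x_Q|\le c2^{-j}$.
\end{lem}

Set $\psi_Q:=g_{i(Q)}$ and $n_Q:=n_{i(Q)}$. Then \eqref{spec} holds, and \eqref{gi} holds with $x_Q$ in
place of $\xi_i$. Now \eqref{E-omega} gives \eqref{decay} and \eqref{omega-decay}.
\end{proof}

\subsection{Expansions in $\cS'$ and $L^p$}

From here through \S\ref{sec:B}, $\{\psi_Q\}$ is an arbitrary needlet basis of width $\eps$.

\begin{prop}\label{prop:rep}
$(a)$ Every $f\in\cS'$ equals $\sum_Q\langle f,\psi_Q\rangle\psi_Q$ in $\cS'$.
Conversely, if $|s_Q|\le c2^{c'j}$ for $Q\in\cD_j$, then $\sum_Qs_Q\psi_Q$ converges unconditionally in
$\cS'$ to a distribution $f$ with $\langle f,\psi_Q\rangle=s_Q$.

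$(b)$ Enumerate the basis as $\psi_1,\psi_2,\dots$ so that the numbers $n_k$ are nondecreasing.
Then $\{\psi_k\}$ is a Schauder basis of $L^p(\R^d)$, $1\le p<\infty$, and of $C_0(\R^d)$. Moreover,
$$
\psi_k\in V_{(1+\eps)m_k},\qquad m_k:=\min\{m:\dim V_m\ge k\}.
$$
In particular, for $d=1$ the function $e^{x^2/2}\psi_k(x)$ is a polynomial of degree less than $(1+\eps)k$.
\end{prop}

\begin{proof}
(a) By \eqref{spec}, for $Q\in\cD_j$, $\varphi\in\cS$ and all $k$,
$$
\|D^k\psi_Q\|_2\le c_k4^{jk},\qquad|\langle\varphi,\psi_Q\rangle|\le c_k4^{-jk}\|D^k\varphi\|_2 .
$$
Since $\#\cD_j=2^d4^{jd}$, the expansion of $\varphi$ converges absolutely in $\cS$, and both claims follow.

(b) If $n_i>m$, then $\psi_i\perp V_m$. Hence $V_m\subset{\rm span}\,\{\psi_i:n_i\le m\}$.
This gives $n_k\le m_k$, and it shows that the span of the basis is the dense set $\cup_mV_m$.
It remains to bound the partial sum operators $S_k$ on $L^p$, $1\le p\le\infty$.
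We may assume $n_k\ge6$. Let $m:=\lfloor n_k/3\rfloor$, and take $\Lambda_m$ as in \eqref{kernel} with
$\ha=1$ on $[0,1]$ and $\supp\ha\subset[0,2]$.
Then $\Lambda_m*f\in V_{2m}$ is reproduced by $S_k$, while $f-\Lambda_m*f\perp V_m$. Therefore
$$
S_kf=\Lambda_m*f+\sum_{i\le k,\ n_i>m/2}\langle f-\Lambda_m*f,\psi_i\rangle\psi_i .
$$
The last sum involves boundedly many levels, and by \eqref{decay}
$$
\sum_{Q\in\cD_j}|\psi_Q(x)\psi_Q(y)|\le c2^{jd}(1+2^j|x-y|)^{-d-1}.
$$
With \eqref{kernel} this yields $\|S_kf\|_p\le c\|f\|_p$.
\end{proof}

\section{Hermite-Triebel-Lizorkin spaces}\label{sec:F}

\subsection{Definition of the F-spaces}

Let $\ha\in C^\infty$ satisfy $\supp\ha\subset[1/4,4]$ and $|\ha|>c>0$ on $[1/3,3]$. As in \cite{PX}, put
\begin{equation}\label{Phi}
\Phi_0(x,y):=\cH_0(x,y),\qquad\Phi_j(x,y):=\sum_\nu\ha\Big(\frac\nu{4^{j-1}}\Big)\cH_\nu(x,y),\quad j\ge1 .
\end{equation}
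For a sequence $s=\{s_Q\}_{Q\in\cD}$ write $s^{(j)}:=\sum_{Q\in\cD_j}|s_Q||Q|^{-1/2}\ONE_Q$.

\begin{defn}
Let $\alpha\in\R$ and $0<p,q\le\infty$. The space $F^{\alpha q}_p(H,w)$ of distributions $f\in\cS'$ and the
sequence space $f^{\alpha q}_p(w)$ are defined by the finiteness of
$$
\|f\|_{F^{\alpha q}_p(H,w)}:=\|\{2^{j\alpha}\Phi_j*f\}\|_{p,q},\qquad
\|s\|_{f^{\alpha q}_p(w)}:=\|\{2^{j\alpha}s^{(j)}\}\|_{p,q}.
$$
\end{defn}

We omit $w$ when $w=1$. For $p<\infty$, $F^{\alpha q}_p(H)$ is the space considered in \cite{PX}.

\subsection{Needlet basis decomposition of the F-spaces}

Define $S_\psi f:=\{\langle f,\psi_Q\rangle\}_{Q\in\cD}$ and $T_\psi s:=\sum_{Q\in\cD}s_Q\psi_Q$.

\begin{thm}\label{thm:F}
Let $\alpha\in\R$ and $0<p,q\le\infty$. The operators
$$
S_\psi:F^{\alpha q}_p(H,w)\to f^{\alpha q}_p(w),\qquad T_\psi:f^{\alpha q}_p(w)\to F^{\alpha q}_p(H,w)
$$
are bounded, and both $T_\psi\circ S_\psi={\rm Id}$ and $S_\psi\circ T_\psi={\rm Id}$.
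In particular, the space does not depend on $\ha$, and for $f\in\cS'$
$$
\|f\|_{F^{\alpha q}_p(H,w)}\sim\|\{\langle f,\psi_Q\rangle\}\|_{f^{\alpha q}_p(w)} .
$$
If $p,q<\infty$, then $\{\psi_Q\}$ is an unconditional basis of $F^{\alpha q}_p(H,w)$.
\end{thm}

\begin{proof}
We follow the scheme of \cite{FJ,PX}. Take $r$ and $N$ from Lemma~\ref{lem:max}.
There is $\hb\in C^\infty$ supported in $[1/4,4]$ such that
$\sum_{j\ge0}\ha(4^{-j}t)\hb(4^{-j}t)=1$ for $t\ge1$ (see \cite[\S3]{PX}).
Define $\Psi_j$ by \eqref{Phi} with $\hb$ in place of $\ha$. Then $f=\sum_j\Psi_j*\Phi_j*f$ in $\cS'$.

Let $Q\in\cD_i$. By \eqref{spec} there is a constant $L$ such that $\Phi_j*\psi_Q$ and
$\overline\Psi_j*\psi_Q$ vanish if $|i-j|>L$. If $|i-j|\le L$, then \eqref{kernel} and \eqref{decay} give
\begin{equation}\label{almost}
|\Phi_j*\psi_Q(x)|+|\overline\Psi_j*\psi_Q(x)|\le c_k|Q|^{-1/2}(1+2^i|x-x_Q|)^{-k}\quad\text{for all }k.
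\end{equation}

\emph{Synthesis.} Let $s\in f^{\alpha q}_p(w)$. By \eqref{wQ} the $s_Q$ grow at most polynomially in
$1/\ell(Q)$. So by Proposition~\ref{prop:rep}, $f:=T_\psi s$ is a well defined distribution and $S_\psi f=s$.
Using \eqref{almost} with $k\ge N/r$, the inequality $r\le1$, and \eqref{kj}, we get
\begin{equation}\label{synth}
|\Phi_j*f(x)|
\le c\sum_{|i-j|\le L}\Big(\sum_{Q\in\cD_i}\frac{(|s_Q||Q|^{-1/2})^r}{(1+2^i|x-x_Q|)^N}\Big)^{1/r}
\le c\sum_{|i-j|\le L}\cA_is^{(i)}(x).
\end{equation}

\emph{Analysis.} For $g\in V_{4^j}$ let
$$
g^*(x):=\sup_y|g(y)|(1+2^j|x-y|)^{-N/r}<\infty .
$$
We have $g=\Lambda_{4^j}*g$ if the cutoff function in \eqref{kernel} equals $1$ on $[0,1]$. Hence
$$
g^*(x)\le c2^{jd}\int\frac{|g(z)|\,dz}{(1+2^j|x-z|)^{N/r}}
\le c\,g^*(x)^{1-r}\,2^{jd}\int\frac{|g(z)|^r\,dz}{(1+2^j|x-z|)^N}.
$$
By \eqref{kj}, it follows that $g^*(x)\le c\cA_jg(x)$ for $|x|\le c2^j$.

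Now let $f\in\cS'$, $s:=S_\psi f$ and $x\in Q\in\cD_i$. Then
$s_Q=\sum_{|i-j|\le L}\langle\Phi_j*f,\overline\Psi_j*\psi_Q\rangle$.
By \eqref{almost} with $k>N/r+d$, we have $|s_Q||Q|^{-1/2}\le c\sum_{|i-j|\le L}(\Phi_j*f)^*(x)$. Therefore
\begin{equation}\label{anal}
s^{(i)}(x)\le c\sum_{|i-j|\le L}\cA_j(\Phi_j*f)(x),\qquad x\in\R^d .
\end{equation}

By Lemma~\ref{lem:max}, estimates \eqref{synth} and \eqref{anal} show that $T_\psi$ and $S_\psi$ are bounded.
The two identities follow from Proposition~\ref{prop:rep}(a).
Finally, for $p,q<\infty$ the unit vectors form an unconditional basis of $f^{\alpha q}_p(w)$, by dominated
convergence.
\end{proof}

\subsection{Comparison with the classical F-spaces}

It is shown in \cite{PX} that $F^{\alpha q}_p(H)$ differs from the classical space $F^{\alpha q}_p(\R^d)$
when $\alpha>d(1/p-1)_+$. Nevertheless, the two have the same linear topological structure.

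\begin{cor}
For $\alpha\in\R$, $0<p<\infty$ and $0<q\le\infty$, the space $F^{\alpha q}_p(H)$ is isomorphic to
$F^{\alpha q}_p(\R^d)$.
\end{cor}

\begin{proof}
Let $X$ be the subspace of $f^{\alpha q}_p$ of sequences supported on the dyadic subcubes of $[0,1)^d$.
The maximal cubes of $\cD$ form an infinite partition of $\R^d$, and $\cD$ consists of all their dyadic
subcubes. Rescaling each maximal cube to $[0,1)^d$ shows that $f^{\alpha q}_p\cong\ell^p(X)$.
By the wavelet theorem \cite[\S3.1]{Tr}, $F^{\alpha q}_p(\R^d)$ is isomorphic to the direct sum of $\ell^p$
and $2^d-1$ copies of $\ell^p(X)$.
This sum is isomorphic to $\ell^p(X)$, because $\ell^p(X)$ is isomorphic to its square and contains
a complemented copy of $\ell^p$.
\end{proof}

\section{Hermite-Besov spaces}\label{sec:B}

\begin{defn}
Let $\alpha\in\R$ and $0<p,q\le\infty$. The space $B^{\alpha q}_p(H,w)\subset\cS'$ and the sequence space
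$b^{\alpha q}_p(w)$ are defined by the quasi-norms
$$
\big\|\{2^{j\alpha}\|\Phi_j*f\|_{L^p(w)}\}_j\big\|_{\ell^q}\quad\text{and}\quad
\big\|\{2^{j\alpha}\|s^{(j)}\|_{L^p(w)}\}_j\big\|_{\ell^q}.
$$
\end{defn}

\begin{thm}\label{thm:B}
Let $\alpha\in\R$ and $0<p,q\le\infty$. Then $S_\psi$ is an isomorphism of $B^{\alpha q}_p(H,w)$ onto
$b^{\alpha q}_p(w)$, with inverse $T_\psi$.
If $q<\infty$, then $\{\psi_Q\}$ is an unconditional basis of $B^{\alpha q}_p(H,w)$.
\end{thm}

\begin{proof}
Apply Lemma~\ref{lem:max} with $q=p$ to sequences with one nonzero term. This gives $r$ and $N$ for which the
$\cA_j$ are uniformly bounded on $L^p(w)$.
Taking $L^p(w)$ quasi-norms in \eqref{synth} and \eqref{anal}, we see that $T_\psi$ and $S_\psi$ are bounded.
They are mutually inverse by \eqref{wQ} and Proposition~\ref{prop:rep}(a).
Since each $\cD_j$ is finite, finitely supported sequences are dense in $b^{\alpha q}_p(w)$ when $q<\infty$.
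\end{proof}

Here the comparison with the classical spaces turns out differently.

\begin{cor}
The space $B^{\alpha q}_p(H,w)$ is isomorphic to the $\ell^q$-sum of the finite dimensional spaces
$\ell^p(\cD_j)$, $j\ge0$. If $1\le p,q<\infty$ and $p\ne q$, it is not isomorphic to $B^{\alpha q}_p(\R^d)$.
\end{cor}

\begin{proof}
The first claim follows from Theorem~\ref{thm:B} by rescaling the coordinates.
By the gliding hump argument, every infinite dimensional closed subspace of an $\ell^q$-sum of finite
dimensional spaces contains a copy of $\ell^q$.
But $B^{\alpha q}_p(\R^d)$ contains a copy of $\ell^p$ (see \cite[\S3.1]{Tr}), and $\ell^p$ contains no copy
of $\ell^q$.
\end{proof}

\section{Proofs}\label{sec:proofs}

\subsection{Proofs for Section~\ref{sec:prelim}}\label{sec:proofs2}

\begin{proof}[Proof of Lemma~\ref{lem:scaling}]
Choose $f\in\cG_{\rm per}$ with $0\le f\le2^{-1/2}$, $f=0$ on $I_0:=[-\eta,\eta/3]$, and $f=2^{-1/2}$ on
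$I_1:=[2\eta/3,2\eta]$.
The function $h:=1-f^2\in\cG_{\rm per}$ satisfies $1/2\le h\le1$.
Let $g$ be the outer function with $|g|^2=h$, so that $g$ and $1/g$ belong to $H^\infty$.
We have $g=h\cdot(1/\overline g)$. The Fourier coefficients of $1/\overline g$ are bounded by $\sqrt2$ and
vanish at positive indices. Hence
$$
|\widehat g(k)|\le\sqrt2\sum_{l\ge k}|\widehat h(l)|\le E(k)\quad(k\ge0),\qquad\widehat g(k)=0\quad(k<0).
$$
Thus $g\in\cG_{\rm per}$.

The vector $v:=(1-2f^2,\,2fg)^T$ has length $1$ at every point.
So $J:=vv^*$ is a Hermitian idempotent matrix with entries in $\cG_{\rm per}$.
It equals ${\rm diag}\,(1,0)$ on $I_0$ and ${\rm diag}\,(0,1)$ on $I_1$.
Put $e_0:=2^{-1/2}(1,1)^T$ and $e_1:=(1,0)^T$. The unit vector
$$
\big(e^{i\pi/8}J+e^{-i\pi/8}(I-J)\big)e_0
$$
is constant on $I_0$ and on $I_1$, and its two values have inner product
$\cos(\pi/4)=\langle e_0,e_1\rangle$.
Applying a constant unitary matrix, we obtain $u=(u_1,u_2)^T$ with entries in $\cG_{\rm per}$ such that
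$|u_1|^2+|u_2|^2=1$, $u=e_0$ on $I_0$, and $u=e_1$ on $I_1$.

Define $\widehat\phi:=1$ on $[0,\pi-\eta]$, $\widehat\phi:=0$ on $[\pi+\eta,\infty)$,
$$
\widehat\phi(\pi-s):=u_1(s),\quad\widehat\phi(\pi+s):=u_2(s)\quad(0\le s\le\eta),\qquad
\widehat\phi(-\xi):=\overline{\widehat\phi(\xi)} .
$$
Then $\phi$ is real and $\sum_k|\widehat\phi(\xi+2\pi k)|^2=1$, so its integer translates are orthonormal.
The function $\widehat\phi$ is constant near each point where two pieces meet.
Hence it agrees locally with members of $\cG_{\rm per}$, and a partition of unity shows that
$\widehat\phi\in\cG$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:max}]
{\em Case 1: $p<\infty$.} Choose $r<\min\{1,p,q\}$ so small that $w\in A_u^H$ for $u:=p/r$. Let
$$
\cM g(x):=\sup_R\,\Theta(R)^{-\tau}\frac1{|R|}\int_R|g|,
$$
where $R$ runs over the cubes centered at $x$.
If $\ell(R)=2^{m-j}$ with $m\ge0$, then $\Theta(R)\le2^{m+1}(1+2^{-j}|x|)$.
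Splitting $\R^d$ by these cubes, we get
\begin{equation}\label{kjM}
\int k_j(x,y)|g(y)|\,dy\le c\cM g(x)\qquad\text{if }N>2(d+\tau).
\end{equation}

To bound $\cM$ we use the argument of Lerner \cite{Le}.
Let $M_w$ and $M_\sigma$ be the centered maximal operators for the measures $w\,dx$ and $\sigma\,dx$.
By the Besicovitch covering theorem they are bounded on $L^{u'}(w)$ and $L^u(\sigma)$, respectively.
For $y\in R$ we have $\int_R|g|\le\sigma(3R)M_\sigma(g/\sigma)(y)$.
Raise this to the power $u-1$, average over $y\in R$, and use \eqref{Au} for $3R$.
For $\tau\ge\theta/(u-1)$ we obtain
$$
(\cM g)^{u-1}\le cM_w\big(w^{-1}[M_\sigma(g/\sigma)]^{u-1}\big).
$$
Therefore $\cM$ is bounded on $L^u(w)$. Since $\sigma\in A_{u'}^H$, it is also bounded on $L^{u'}(\sigma)$
if $\tau$ is large.

By \eqref{kjM}, the map $\{g_j\}\mapsto\{\int k_j(\cdot,y)g_j(y)dy\}$ is bounded on $L^u(w;\ell^\infty)$ and on
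$L^{u'}(\sigma;\ell^\infty)$.
As $k_j$ is symmetric, duality shows that it is bounded on $L^u(w;\ell^1)$.
By interpolation it is bounded on $L^u(w;\ell^{q/r})$. Applying this to $|g_j|^r$ gives the claim.

{\em Case 2: $p=\infty$.} Take $r:=\min\{1,q\}$ and $N:=d+1$. The case $q=\infty$ is obvious.
If $q<\infty$, then $(\cA_jg)^q\le c\int k_j(\cdot,y)|g(y)|^qdy$ by Jensen's inequality.
For $2^{-j}\le\ell(R)$, $m\in\mathbb Z^d$ and $y\in R+\ell(R)m$ we have
$\int_Rk_j(x,y)dx\le c(1+|m|)^{-N}$. It remains to sum over $j$ and $m$.
\end{proof}

\subsection{Proofs for Section~\ref{sec:basis}}\label{sec:proofs3}

Propositions~\ref{prop:proj} and~\ref{prop:wannier} both rest on a way of cutting a projector at a point.

\begin{lem}\label{lem:cut}
Let $G$ be a projector on $L^2(\R)$ and $a\in\R$. Then $G=G_-+G_+$, where $G_\pm$ are mutually orthogonal
projectors such that, for $t\ge0$,
\begin{equation}\label{cut}
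\|\chi_{>a+t}G_-\|\le\sqrt2\,\|\chi_{>a+t}G\chi_{<a}\|,\qquad
\|\chi_{<a-t}G_+\|\le\sqrt2\,\|\chi_{<a-t}G\chi_{>a}\| .
\end{equation}
If $G$ is $\lambda$-local, then so are $G_-$ and $G_+$.
\end{lem}

\begin{proof}
Let $G_-$ be the spectral projector of $G\chi_{<a}G$ for the interval $(1/2,1]$, and let $G_+:=G-G_-$.
By the spectral theorem, $G_-\le2G\chi_{<a}G$ and $G_+\le2(G-G\chi_{<a}G)=2G\chi_{>a}G$.
This gives \eqref{cut}.

Let $G$ be $\lambda$-local, and consider $\chi_{>b+t/\lambda}G_-\chi_{<b}$.
If $b\ge a-t/(2\lambda)$, its norm is at most $E(t)$ by the first estimate in \eqref{cut}.
Otherwise write $G_-=G-G_+$ and use the second estimate.
So $G_-$ is $\lambda$-local, and hence so is $G_+$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:proj}]
Put $\lambda:=\sqrt{2n}$ and $n':=(1+\delta)n$. Fix $\kappa=1/M$, with $M$ an integer, such that
$(1+7\kappa)^2<1+\delta$.

{\em Step 1: a model projector.}
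Take $\phi$ from Lemma~\ref{lem:scaling} with $\eta\le1/(M+2)$.
For $1\le m\le M+2$ let $Y_m$ be the projector onto the closed span of the functions
$\phi(m\kappa\lambda x/\pi-k)$, $k\in\mathbb Z$. Put $Y_0:=0$.
Each $Y_m$ is $\lambda$-local, by the decay of $\phi$.
Its range contains all $f$ with $\widehat f$ supported in $|\xi|\le(m-\frac12)\kappa\lambda$, and
the Fourier transforms of its elements are supported in $|\xi|\le(m+\frac12)\kappa\lambda$.
Hence $Z_m:=Y_m-Y_{m-1}$ is a $\lambda$-local projector, and for $f$ in its range
\begin{equation}\label{band}
\supp\widehat f\subset\{(m-\tfrac32)\kappa\lambda\le|\xi|\le(m+\tfrac12)\kappa\lambda\}.
\end{equation}

Define $x_m>0$ by $x_m^2+(m\kappa)^2=(1+4\kappa)^2$.
Using Lemma~\ref{lem:cut}, cut $Z_m$ at $\lambda x_m$, and then cut the left part at $-\lambda x_m$.
This gives a decomposition $Z_m=G_m^-+G_m+G_m^+$ into $\lambda$-local projectors.
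Since $\kappa\lambda\cdot\lambda\sim n$, \eqref{cut} yields
\begin{equation}\label{conc}
\|\ONE_{\{|x|>\lambda(x_m+\kappa)\}}G_m\|\le E(n),\qquad
\|\ONE_{\{|x|<\lambda(x_m-\kappa)\}}G_m^\pm\|\le E(n).
\end{equation}
Let $G:=\sum_{m=1}^{M+2}G_m$. This is a $\lambda$-local projector, and
$$
I-G=(I-Y_{M+2})+\sum_m(G_m^-+G_m^+).
$$

{\em Step 2: comparison with the Hermite projectors.} We claim that
\begin{equation}\label{compare}
\|\Pi_n(I-G)\|\le E(n),\qquad\|(I-\Pi_{n'})G\|\le E(n).
\end{equation}
For $z=(x,\xi)$ let
$$
\cT f(z):=(2\pi)^{-1/2}\int f(y)h_0(y-x)e^{-iy\xi}dy .
$$
This is an isometry of $L^2(\R)$ into $L^2(\R^2)$, and
\begin{equation}\label{marginals}
\int|\cT f|^2d\xi=|f|^2*h_0^2,\qquad\int|\cT f|^2dx=(2\pi)^{-1}|\widehat f\,|^2*h_0^2 .
\end{equation}
Moreover, $\cT h_\nu(z)=(2\pi\,2^\nu\nu!)^{-1/2}e^{-ix\xi/2}e^{-|z|^2/4}(x-i\xi)^\nu$.
As in Daubechies \cite{Da}, integration in polar coordinates gives
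$$
\int_{|z|^2\le2t}|\cT g|^2dz=\sum_\nu|\langle g,h_\nu\rangle|^2\int_0^t\frac{s^\nu e^{-s}}{\nu!}\,ds .
$$
Write $e^{-s}=e^{-s/\tau}e^{-s(1-1/\tau)}$. This shows that
\begin{align*}
\int_{\tau n}^\infty\frac{s^\nu e^{-s}}{\nu!}\,ds&\le(\tau e^{1-\tau})^n,\qquad\nu<n,\ \tau>1,\\
\int_0^{\tau n'}\frac{s^\nu e^{-s}}{\nu!}\,ds&\le(\tau e^{1-\tau})^{n'},\qquad\nu\ge n',\ \tau<1 .
\end{align*}
Let $\Omega_1:=\{|z|<(1+\kappa)\lambda\}$ and $\Omega_2:=\{|z|\le(1+7\kappa)\lambda\}$.
For unit vectors $g$ it follows that
\begin{equation}\label{herm-conc}
\|\cT g\|_{L^2(\Omega_1^c)}\le e^{-cn}\ \text{ if }\Pi_ng=g,\qquad
\|\cT g\|_{L^2(\Omega_2)}\le e^{-cn}\ \text{ if }\Pi_{n'}g=0 .
\end{equation}

Now let $f$ be a unit vector in the range of $G_m$.
By \eqref{band}, \eqref{conc}, \eqref{marginals} and the Gaussian decay of $h_0$,
the $L^2$ norm of $\cT f$ outside the set
$$
\{|x|\le\lambda(x_m+2\kappa),\ |\xi|\le\lambda(m\kappa+2\kappa)\}
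$$
is at most $E(n)$. This set lies in $\Omega_2$, since $2\sqrt2<3$.
If instead $f$ is in the range of $G_m^\pm$, the same holds for the set
$$
\{|x|\ge\lambda(x_m-2\kappa),\ |\xi|\ge\lambda(m\kappa-2\kappa)\}\subset\Omega_1^c .
$$
If $f$ is in the range of $I-Y_{M+2}$, then $\widehat f$ is supported in $|\xi|\ge(1+\frac32\kappa)\lambda$,
and again $\|\cT f\|_{L^2(\Omega_1)}\le E(n)$.
For unit vectors $f,g$ and any measurable set $\Omega$,
$$
|\langle f,g\rangle|\le\|\cT f\|_{L^2(\Omega)}+\|\cT g\|_{L^2(\Omega^c)} .
$$
Combining these facts with \eqref{herm-conc} and summing over $m$, we obtain \eqref{compare}.

{\em Step 3: correction.} Put
$$
A:=\Pi_n+(\Pi_{n'}-\Pi_n)\,G\,(\Pi_{n'}-\Pi_n).
$$
Then $0\le A\le I$, and $\|A-G\|\le E(n)$ by \eqref{compare}.
Let $P$ be the spectral projector of $A$ for $(1/2,1]$.
Since $A$ is the identity on the range of $\Pi_n$ and vanishes on the kernel of $\Pi_{n'}$, we have
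$\Pi_n\le P\le\Pi_{n'}$.
The spectrum of $A$ lies within $\|A-G\|$ of $\{0,1\}$.
Hence $\|P-A\|\le\|A-G\|$, and so $\|P-G\|\le E(n)$.

It remains to estimate $\|\chi_{>a+t/\lambda}P\chi_{<a}\|$.
If $t\le10n$, this norm is at most $E(t)+E(n)$, and hence at most $E(t)$ with a new $E$.
If $t>10n$, one of the two half-lines lies in $\{|x|\ge s\}$, where $s:=t/(2\lambda)$.
Here $s^2\ge\max\{t,8n+2\}$ and $P\le\Pi_{2n}$, so \eqref{tail} gives the bound $ce^{-c't}\le E(t)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:wannier}]
Pass to the variable $\lambda x$ by a unitary dilation.
By the hypothesis and \eqref{tail}, there are $E_0\in\cE$ and an integer $N\ge0$ with $2^N\sim\lambda^2$ such that
\begin{equation}\label{E0}
\|\chi_{>a+t}P\chi_{<a}\|\le E_0(t),\qquad\|\ONE_{\{|x|>2^N+t\}}P\|\le E_0(t),\qquad t\ge0 .
\end{equation}
For $0\le m\le N+1$ let
$$
\Gamma_m:=\{-2^N+k2^m:\ 0\le k\le2^{N+1-m}\}.
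$$
We define an increasing family of projectors $F_a\le P$, $a\in\Gamma_0$, by downward induction on $m$.
Put $F_{-2^N}:=0$ and $F_{2^N}:=P$.
If $a\in\Gamma_m\setminus\Gamma_{m+1}$, then $a_\pm:=a\pm2^m\in\Gamma_{m+1}$.
Cut $G:=F_{a_+}-F_{a_-}$ at $a$ by Lemma~\ref{lem:cut}, and put $F_a:=F_{a_-}+G_-$.

Let
$$
\theta_a(t):=\max\{\|\chi_{>a+t}F_a\|,\ \|\chi_{<a-t}(P-F_a)\|\},
$$
and define $\beta_{N+1}:=0$ and $\beta_m:=4(2E_0(2^m)+\beta_{m+1})$. We claim that
\begin{equation}\label{leak}
\theta_a(t)\le2E_0(t)+\beta_m,\qquad a\in\Gamma_m,\ t\ge0 .
\end{equation}
For $m=N+1$ this follows from \eqref{E0}.
Assume it for $m+1$. Since $\beta_m\ge\beta_{m+1}$, we need only consider $a\in\Gamma_m\setminus\Gamma_{m+1}$.
The induction hypothesis at $a_\pm$ with $t=2^m$ gives
$$
\|\chi_{>a}F_{a_-}\|\le\beta_m/4,\qquad\|\chi_{<a}(P-F_{a_+})\|\le\beta_m/4 .
$$
As $G=P-F_{a_-}-(P-F_{a_+})$, both $\|\chi_{>a+t}G\chi_{<a}\|$ and $\|\chi_{<a-t}G\chi_{>a}\|$ are at most
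$E_0(t)+\beta_m/2$.
Now $F_a=F_{a_-}+G_-$ and $P-F_a=(P-F_{a_+})+G_+$. Therefore \eqref{cut} yields
$$
\theta_a(t)\le\beta_m/4+\sqrt2\,(E_0(t)+\beta_m/2)\le2E_0(t)+\beta_m .
$$
This proves \eqref{leak}. Also $\beta_m\le8\sum_{i\ge0}4^iE_0(2^{m+i})\le E(2^m)$.
Consequently $\theta_a(2^m)\le E(2^m)$ for $a\in\Gamma_m$.

Choose a real orthonormal basis in the range of each $F_{a+1}-F_a$, $-2^N\le a<2^N$.
Together these form a basis of the range of $P$. Let $g$ be one of the elements belonging to $a$.
For $0\le m\le N$ pick $a',a''\in\Gamma_m$ with $a-2^m<a'\le a<a''\le a+2^m$.
Then $g=F_{a''}g=(P-F_{a'})g$, whence
$$
\|g\|_{L^2(|x-a|>2^{m+1})}\le\theta_{a'}(2^m)+\theta_{a''}(2^m)\le E(2^m).
$$
For distances $t\ge2^{N+2}$ we use the second estimate in \eqref{E0} instead.
Thus $\|g\|_{L^2(|x-a|>t)}\le E(t)$ for all $t\ge0$.

In the new variable, \eqref{bernstein} reads $\|g^{(k)}\|_2\le c_k$.
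On $I:=[x,x+1]$ the Sobolev and interpolation inequalities give
$$
|g^{(r)}(x)|\le c_r\|g\|_{H^{r+1}(I)}\le c_r\|g\|_{L^2(I)}^{1/2}\|g\|_{H^{2r+2}(I)}^{1/2}\le c_rE(x-a).
$$
Returning to the original variable, we obtain the claim with $\xi=a/\lambda$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:label}]
We construct injections $\cI\to\cD$ and $\cD\to\cI$. Each changes the level by a fixed amount and moves
the points of level $j$ by at most $c2^{-j}$.
The bijection in the Cantor-Bernstein theorem agrees at every point with one injection or with the inverse
of the other, so it has the required properties. This device is familiar from coarse geometry; cf.\ \cite{Wh}.

{\em The injection $\cI\to\cD$.} By Bessel's inequality and \eqref{Kn},
$\sum_{i\in\cI_j}g_i(x)^2\le c2^{jd}$.
By \eqref{gi}, at least half of $\int g_i^2$ comes from the set $|x-\xi_i|\le c2^{-j}$. Hence
\begin{equation}\label{density}
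\#\{i\in\cI_j:\xi_i\in R\}\le c\qquad\text{for every cube $R$ with }\ell(R)=2^{-j}.
\end{equation}
Fix $L$ large. For each dyadic cube $R$ of side $2^{-j}$, assign to the indices in \eqref{density} distinct
dyadic subcubes of $R$ of side $2^{-j-L}$. These belong to $\cD_{j+L}$, because $|\xi_i|\le c2^j$.

{\em The injection $\cD\to\cI$.} It suffices to show that, for a fixed large $L$, every $Q\in\cD_j$ contains
a point $\xi_i$ with $i\in\cI_J$, where $J:=j+L$.
Take $\varphi\in C^\infty$ supported in $[-1/4,1/4]^d$ with $\|\varphi\|_2=1$, and put
$$
f(x):=2^{jd/2}\varphi(2^j(x-x_Q))\,e^{\sqrt{-1}\,\mu x_1},\qquad\mu^2:=6\cdot4^J .
$$
Since $|x|\le c2^j$ on $Q$, we have
$$
\|(D-\mu^2)f\|_2\le c(4^j+2^j\mu)\le c2^{-L}4^J .
$$
If $i\notin\cI_J$, then $g_i$ is a combination of eigenfunctions of $D$ with eigenvalues at most
$4\cdot4^J+d$ or at least $8\cdot4^J-1$.
For $4^L\ge d$ these eigenvalues are at distance at least $4^J$ from $\mu^2$. Therefore
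$$
\sum_{i\notin\cI_J}|\langle f,g_i\rangle|^2\le4^{-2J}\|(D-\mu^2)f\|_2^2\le c4^{-L}.
$$
If $\xi_i\notin Q$, then $2^J|x-\xi_i|\ge2^{L-2}$ on $\supp f$. By \eqref{gi} and \eqref{density},
$$
\sum_{i\in\cI_J,\ \xi_i\notin Q}|\langle f,g_i\rangle|^2
\le\int_{\supp f}\ \sum_{i\in\cI_J,\ \xi_i\notin Q}g_i(x)^2\,dx\le2^{Ld}E(2^L).
$$
Here $c$ and $E$ do not depend on $L$. For large $L$ the two sums add up to less than $1=\|f\|_2^2$.
By Parseval's identity, some $i\in\cI_J$ has $\xi_i\in Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Put $G_k(u):=n_k^{-d/4}g_k(\xi_k+n_k^{-1/2}u)$. Then $\|G_k\|_2=1$ and $|G_k(u)|\le ce^{-\omega(|u|)}$.
By \eqref{bernstein}, $\limsup_k\|\partial^\gamma G_k\|_2\le2^{|\gamma|/2}$ for all $\gamma$.
Hence every subsequence has a further subsequence that converges locally uniformly and, by dominated
convergence, in $L^2$. The limit $G$ satisfies
$$
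\|G\|_2=1,\qquad|G(u)|\le ce^{-\omega(|u|)},\qquad\|\partial^\gamma G\|_2\le2^{|\gamma|/2}.
$$
The last bound shows that $\widehat G$ is supported in $[-\sqrt2,\sqrt2]^d$.
Choose a unit vector $v$ such that $F(t):=G(tv)$ is not identically zero.
Then $F$ is entire of exponential type and bounded on $\R$. For such functions
$\int_\R(1+t^2)^{-1}\ln|F(t)|\,dt>-\infty$ (see \cite[Ch.~III]{Ko}). This implies \eqref{log-int}.

Suppose now that $m_k/n_k\to1$ along a subsequence. Then $\|(n_k^{-1}D-2)g_k\|_2\to0$, that is,
$$
-\Delta G_k+\big(|n_k^{-1/2}\xi_k+n_k^{-1}u|^2-2\big)G_k\to0\quad\text{in }L^2 .
$$
At least half of $\int|g_k|^2$ comes from the set $|x-\xi_k|\le cn_k^{-1/2}$, and
$\int|x|^2|g_k|^2\le2n_k+d$. So the sequence $n_k^{-1/2}\xi_k$ is bounded.
Passing to a further subsequence, we get $-\Delta G=bG$ for a real constant $b$.
Then $\widehat G$ is supported in a set of measure zero, which contradicts $\|G\|_2=1$.
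\end{proof}

\end{document}
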